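\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dsdr}{D_{\rm sdr}}

\begin{document}

\title{The Limit of Multi-Antenna Over-the-Air Computation: A Semidefinite Program for Real Channels, Uncomputable for Complex Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Over-the-air computation} (AirComp) lets a \emph{fusion center} (FC) estimate a sum of distributed data from superposed transmissions. When the FC has several antennas, the usual design pairs a receive beamformer with power control. The least \emph{mean squared error} (MSE) attainable by arbitrary block codes has been unknown. In this paper, we settle this problem for independent Gaussian sources, single-antenna devices and one channel use per sample. We first treat real channels. There the minimum MSE equals the value of the semidefinite relaxation of the non-convex beamforming problem. The converse turns the Lagrange multipliers of power control into a \emph{splitting of the receiver noise} among the devices, and a linear code of finite length attains it. With $K$ devices, this code can beat every beamformer by a factor of order $K^2$. We then turn to complex channels. The same formula holds for all channels of a given size if and only if there are at most two antennas or at most eight devices. In general the minimum MSE is \emph{uncomputable}: for a universal $\varepsilon_0>0$, no algorithm approximates it within a factor $1+\varepsilon_0$, even for rational channels. The main tool is a \emph{rigidity} property, by which any nonlinear code that nearly meets the noise-splitting bound yields an approximate orthogonal design. This allows a reduction from the quantum 3-coloring problem.
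\end{abstract}

\section{Introduction}

Many wireless networks need only an aggregate of the data held by their devices, such as an average of measurements or of model updates. \emph{Over-the-air computation} (AirComp) obtains it by letting all devices transmit at once, so that the channel performs the addition. A \emph{fusion center} (FC) with several antennas can serve weak devices better, but it must combine its antennas in a way that suits all devices simultaneously. It is natural to ask how small the \emph{mean squared error} (MSE) can then be made.

The information-theoretic study of AirComp began with Nazer and Gastpar \cite{NG}. They showed that uncoded transmission is optimal for a sum of independent, identically distributed Gaussian sources with equal gains and one receive antenna. Further optimality results cover symmetric sensor networks \cite{Gastpar}, correlated sources at low power \cite{SV}, and channels that satisfy matching conditions \cite{Tian}. For a multi-antenna network with two transmitters and two receivers, the degrees of freedom were studied recently in \cite{DSJ}. A second line of work optimizes one-shot linear transceivers. For one receive antenna, Cao, Zhu, Xu and Huang \cite{Cao} and Liu \emph{et al.} \cite{Liu} found the optimal power control, which has a threshold form. The former also treated fading by Lagrange duality. With several antennas, one must also choose a beamformer. The zero-forcing form of that problem \cite{CQW} is the NP-hard multicast beamforming problem \cite{SDL}. It has been attacked by \emph{semidefinite relaxation} (SDR), successive convex approximation and global search \cite{CQW,Fang,ZQ}. Linear designs over several time slots appear in \cite{Joung,CM}.

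To our knowledge, none of these works determines the minimum MSE over all codes for a multi-antenna FC. The SDR has served as a bound on beamformers and as a starting point for rounding. It has had no meaning for general codes. Nor was it known whether the minimum MSE has any computable description, a question that K\"orner \cite{Korner} raised for multi-user problems at large. Uncomputability or undecidability is known for channels with memory \cite{EPG}, for exact solvability in network coding \cite{Li}, and in quantum settings \cite{LALS,BMZ}. Those results do not cover a classical memoryless Gaussian channel.

In this paper, we answer both questions. We start from the key idea of \cite{Cao}: once the receiver is fixed, the design separates into one scalar problem per device, and each power constraint is priced by a multiplier. We show that these multipliers also certify optimality against arbitrary nonlinear block codes. We then study the case of equality in that certificate. The results are as follows.
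\begin{itemize}
\item {\bf Real channels:} For every number of antennas and devices, the minimum MSE equals the SDR value (Theorem~\ref{thm:real}). A linear code of finite length attains it.
\item {\bf Small complex channels:} The same formula holds for all complex channels with $M$ antennas and $K$ devices if and only if $M\le2$ or $K\le8$ (Theorem~\ref{thm:small}).
\item {\bf General complex channels:} Approximating the minimum MSE within a universal factor $1+\varepsilon_0$ is as hard as the halting problem (Theorem~\ref{thm:main}).
\end{itemize}

Several ingredients come from elsewhere. Orthogonal designs \cite{Alamouti,TJC} have been used to realize higher-rank SDR solutions in downlink beamforming \cite{WMS,Law}. Rank reduction is standard \cite{HP}, and the absence of rate-one complex designs for three antennas is classical \cite{TJC,LX}. Forcing algebraic relations by requiring linear combinations of unitaries to be unitary is an idea from operator algebras \cite{DJ,MR}. The undecidable problem that we use is due to Culf and Mastel \cite{CuM} and to Harris \cite{Harris}, and rests on ${\rm MIP}^*={\rm RE}$ \cite{JNVWY,Dong}. The principal new step is Lemma~\ref{lem:rigid}, which transfers such algebraic obstructions from linear codes to all codes.

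Section~\ref{sec:model} sets up the problem. Sections~\ref{sec:real} and \ref{sec:complex} treat real and complex channels. Section~\ref{sec:example} compares the limit with beamforming, and Section~\ref{sec:con} closes with open directions.

\section{System Model and Problem Formulation}\label{sec:model}

An FC with $M$ antennas serves $K$ single-antenna devices over a field $\F\in\{\R,\C\}$. Device $k$ observes $s_k\in\F^n$. All source entries are independent Gaussians of zero mean and unit variance, circularly symmetric if $\F=\C$. The FC wants $f=\sum_k a_ks_k$, with given weights $a_k>0$.

Device $k$ sends $x_k\in\F^n$, an arbitrary measurable function of $s_k$ with $\E|x_k|^2\le n$. The FC receives
\begin{equation}
Y=\sum_{k=1}^K h_kx_k^T+Z\in\F^{M\times n}.
\end{equation}
The noise $Z$ is independent of the sources and has independent entries with the same law as theirs. The channel $H=(h_1,\dots,h_K)\in\F^{M\times K}$ is fixed and known to all. Power budgets and the noise variance are absorbed into it. The problem of interest is
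\begin{equation*}
\mathbf{(P1):}\quad D^\star=\inf\ \frac1n\E|f-\hat f(Y)|^2,
\end{equation*}
where the infimum is over all $n$, all encoders and all decoders. A device with $h_k=0$ only adds $a_k^2$ to (P1) and to (P2) below, so we may discard such devices.

The conventional design takes $n=1$ and $\hat f=w^HY$. For fixed $w$ the devices decouple \cite{Cao,Liu}. Each aligns its phase and uses the amplitude $\min(1,a_k/|w^Hh_k|)$. The resulting MSE is $\Psi(ww^H)$, where
\begin{equation}
\Psi(Q)=\tr Q+\sum_k\Big(a_k-\sqrt{h_k^HQh_k}\Big)_+^2
\end{equation}
and $(x)_+=\max(x,0)$. Dropping the rank constraint gives
\begin{equation*}
\mathbf{(P2):}\quad \Dsdr=\min_{Q\in\F^{M\times M},\ Q\succeq0}\Psi(Q).
\end{equation*}
This is a semidefinite program, since $(a-\sqrt q)_+^2$ is the minimum of $(a-\beta)^2$ subject to $\beta^2\le q$.

We use the following conventions. We identify $\F^n$ with $\R^N$, where $N=n$ or $N=2n$. We rescale complex signals by $\sqrt2$, so that real source and noise coordinates have unit variance. For random vectors in $\R^N$, put $\langle u,v\rangle=\E[u^Tv]/N$ and $\|u\|^2=\langle u,u\rangle$. The MSE is then $\|f-\hat f\|^2$. For real $N\times N$ matrices, put $\tau(A)=\tr(A)/N$ and $\|A\|^2=\tau(A^TA)$. Let $d(A)$ be the distance in this norm from $A$ to the orthogonal group. We write $[c]$ for the real matrix of multiplication by $c\in\F$, and $J=[\mathrm i]$.

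A \emph{combiner} is a tuple $W=(W_1,\dots,W_M)$ of real $N\times N$ matrices. Applied to the rows $y_m$ of $Y$, it outputs $\sum_mW_my_m$. It acts on a device with channel $h\in\F^M$ through
\begin{equation}
W(h)=\sum_mW_m[h_m].
\end{equation}
Note that $W(h+ch')=W(h)+W(h')[c]$.

Finally, we recall the point-to-point bound \cite{Goblick}. Let $u$ be white Gaussian noise of variance $t$, independent of $s_k$, and let $\psi$ be any square-integrable function of $x_k+u$. Comparing the rate-distortion function with capacity gives
\begin{equation}\label{eq:p2p}
\|s_k-\psi\|^2\ge\frac t{1+t},\qquad \langle s_k,\psi\rangle^2\le\frac{\|\psi\|^2}{1+t}.
\end{equation}
The second inequality is the first applied to the best scalar multiple of $\psi$.

\section{Minimum MSE over Real Channels}\label{sec:real}

In this section, we first derive a lower bound on $D^\star$ from the multipliers of (P2). We then meet it over $\R$. The three lemmas hold over both fields.

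\subsection{Converse by Noise Splitting}

\begin{lemma}\label{lem:dual}
Let $Q^*$ solve (P2), and put $q_k=h_k^HQ^*h_k$. Then $q_k>0$, and the numbers $t_k=(a_k/\sqrt{q_k}-1)_+$ satisfy
\begin{equation}\label{eq:split}
\sum_kt_kh_kh_k^H\preceq I
\end{equation}
and $\Dsdr=\sum_ka_k^2t_k/(1+t_k)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:dual}.\end{IEEEproof}

\begin{lemma}\label{lem:split}
For any $t_1,\dots,t_K\ge0$ satisfying \eqref{eq:split}, we have $D^\star\ge\sum_ka_k^2t_k/(1+t_k)$. In particular, $D^\star\ge\Dsdr$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:split}.\end{IEEEproof}

\begin{remark}[Multipliers as Noise Shares]\upshape
Price the power of device $k$ by a multiplier $\mu_k$. Its best amplitude is then the regularized channel inversion $a_k\sqrt{q_k}/(q_k+\mu_k)$ of \cite{Cao}. The optimal price is $\mu_k=t_kq_k$. Condition \eqref{eq:split} says that the receiver noise is large enough to supply each device with private noise of variance $t_k$. A device that inverts its channel with power to spare gets no share.
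\end{remark}

\subsection{Achievability by Orthogonal Designs}

\begin{lemma}\label{lem:design}
Let $Q\succeq0$. If a combiner satisfies $W(h)^TW(h)=(h^HQh)I$ for all $h\in\F^M$, then a linear code of the same length has MSE $\Psi(Q)$.
\end{lemma}
\begin{IEEEproof}
Write $W(h_k)=\sqrt{q_k}\,O_k$, with $q_k=h_k^HQh_k$ and $O_k$ orthogonal. Send $x_k=b_kO_k^Ts_k$ with $b_k=\min(1,a_k/\sqrt{q_k})$. The combiner outputs $\sum_kb_k\sqrt{q_k}\,s_k$ plus independent noise of power $\sum_m\|W_m\|^2=\tr Q$.
\end{IEEEproof}

Over $\R$, such a combiner always exists. Write $Q^*=\sum_{i=1}^rw_iw_i^T$. Let $\sigma_z={\rm diag}(1,-1)$, and let $\sigma_x$ be the $2\times2$ swap matrix. The matrices
\begin{equation*}
\Gamma_i=\sigma_z^{\otimes(i-1)}\otimes\sigma_x\otimes I_2^{\otimes(r-i)},\qquad 1\le i\le r,
\end{equation*}
are symmetric, orthogonal and pairwise anticommuting. Hence $W(h)=\sum_i(w_i^Th)\Gamma_i$ satisfies the hypothesis of Lemma~\ref{lem:design}. Together with Lemma~\ref{lem:split}, this proves our first result.

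\begin{theorem}\label{thm:real}
For every real channel and all weights, $D^\star=\Dsdr$. A linear code of length $2^r$ attains this value, where $r\le M$ is the rank of a solution of (P2).
\end{theorem}

\begin{remark}[No Rounding Is Needed]\upshape
A higher-rank solution of (P2) is itself an optimal receiver. The hardness of beamforming comes from the restriction $n=1$. The optimal code keeps the threshold rule of \cite{Cao,Liu}, with $q_k$ as the effective power gain.
\end{remark}

\section{Minimum MSE over Complex Channels}\label{sec:complex}

Over $\C$, the designs required by Lemma~\ref{lem:design} need not exist. In this section, we first show that on a suitable class of channels, nonlinear codes cannot make up for their absence. We then draw two consequences.

\subsection{Rigidity of Near-Optimal Codes}

Given $H\in\C^{M\times K}$, let $\Pi=H^\dagger H$, where $H^\dagger$ is the pseudoinverse. Thus $\Pi$ is a $K\times K$ orthogonal projection. The \emph{projection channel} of $H$ has channel matrix $\Pi$ and weights $a_k=1$.

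Stack the inputs and the noise rows as $x=(x_k)$ and $z=(z_k)$. Let $\Pi$ act on stacked vectors through the blocks $[\Pi_{kl}]$. The FC receives $\Pi x+z$. The part $(I-\Pi)z$ is independent of the sources and of $\Pi z$, so it can be discarded. The FC therefore observes $\Pi v$, or equivalently $Hv$, where
\begin{equation}
v_k=x_k+z_k.
\end{equation}
Lemma~\ref{lem:split} with $t_k=1$ gives $D^\star\ge K/2$. We define the \emph{excess} $\varepsilon(H)\in[0,1]$ and the \emph{design defect} $\eta(H)$ by
\begin{equation}
D^\star=\frac K2\big(1+\varepsilon(H)\big),\quad
\eta(H)=\inf_{n,W}\frac1K\sum_kd\big(W(h_k)\big)^2 .
\end{equation}
To any encoder of device $k$ we attach
\begin{equation}
F_k=\E[s_k\mid v_k],\qquad A_k=\E[F_kz_k^T].
\end{equation}
The matrix $A_k$ is the linear response of the estimate $F_k$ to the noise.

\begin{lemma}[Rigidity]\label{lem:rigid}
Suppose that a code of any length has MSE $K/2+\delta$ on the projection channel of $H$.
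\begin{itemize}
\item[1)] Some combiner satisfies $\sum_k\|2A_k-W(h_k)\|^2\le4\delta$.
\item[2)] If $0<\theta\le\Pi_{kk}\le1-\theta$ for all $k$, then
$d(2A_k)^2\le56\,\theta^{-3/2}\sqrt\delta$ for all $k$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:rigid}.\end{IEEEproof}

\begin{remark}[Why Digital Codes Do Not Help]\upshape
A good digital code meets \eqref{eq:p2p} with $A_k\approx0$, because it removes the noise. But if $\Pi_{kk}<1$, the FC sees device $k$ through more noise than $z_k$. Reproducing $F_k$ from this worse observation forces $F_k$ to respond to noise in every direction, as it does for an analog code.
\end{remark}

The next lemma removes all dependence on the size of the network.

\begin{lemma}\label{lem:twin}
If the columns of $H$ can be grouped into pairs of equal vectors, then
\begin{equation}
\varepsilon(H)\le\eta(H)\le324\sqrt{\varepsilon(H)}.
\end{equation}
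\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:twin}.\end{IEEEproof}

We can now impose algebraic relations on a good code by adding devices. For $c\in\{1,\mathrm i\}$, put
\begin{equation}
m_c(h,h')=(3h+4ch')/5 .
\end{equation}

\begin{lemma}\label{lem:skew}
Let $W(h)$ and $W(h')$ be within $\xi$ of orthogonal matrices $O$ and $O'$. Put $B=O^TO'$.
\begin{itemize}
\item[1)] If $d(W(m_c(h,h')))\le\xi$, then $\|B[c]+(B[c])^T\|\le12\xi$.
\item[2)] If this hypothesis holds for both $c=1$ and $c=\mathrm i$, then $\|BJ+JB\|\le24\xi$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:skew}.\end{IEEEproof}

\subsection{When the Relaxation Is Exact}

Alamouti's design \cite{Alamouti} realizes every $Q$ of rank at most two. It is built from the real-linear map
\begin{equation}\label{eq:L}
L(\zeta_1,\zeta_2)=(-\bar\zeta_2,\bar\zeta_1)
\end{equation}
on $\C^2$. This map is orthogonal and skew-symmetric, and it anticommutes with $J$. Hence $LJ$ is skew-symmetric too. Combining this design with the rigidity lemma gives the exact range of validity of the SDR formula.

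\begin{theorem}\label{thm:small}
The equality $D^\star=\Dsdr$ holds for all $H\in\C^{M\times K}$ and all weights if and only if $M\le2$ or $K\le8$. In these cases, a linear code of length two is optimal.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:small}.\end{IEEEproof}

\subsection{Uncomputability in General}

Let $G=(\mathcal V,\mathcal E)$ be a finite multigraph with at least one edge. A \emph{quantum 3-coloring} assigns to each vertex $\nu$ three orthogonal projections $P_{\nu,1},P_{\nu,2},P_{\nu,3}$ that sum to the identity. All of them act on one space $\C^b$, of arbitrary finite dimension. Define
\begin{equation}
\lambda(G)=\inf\frac1{|\mathcal E|}\sum_{\nu\nu'\in\mathcal E}\sum_{j=1}^3\frac{\tr(P_{\nu,j}P_{\nu',j})}{b},
\end{equation}
with the infimum over all quantum 3-colorings. Thus $1-\lambda(G)$ is the synchronous quantum value of the 3-coloring game. We use the following known result, with rational edge probabilities represented by parallel edges.

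\begin{theorem}[\cite{CuM,Harris}, building on \cite{JNVWY,Dong}]\label{thm:color}
There are a constant $\lambda_0>0$ and an algorithm that maps each Turing machine to a multigraph $G$ with the following property. If the machine halts, then $\lambda(G)=0$. Otherwise $\lambda(G)\ge\lambda_0$.
\end{theorem}

We encode $G$ in a channel. Take $M=2|\mathcal V|+2$. Name the standard basis vectors of $\C^M$ as $e_0$, $e_*$, and $e_{\nu,1},e_{\nu,2}$ for $\nu\in\mathcal V$. Put
\begin{equation*}
e_{\nu,3}=e_0-e_{\nu,1}-e_{\nu,2},\qquad r_{\nu,j}=e_0-2e_{\nu,j}.
\end{equation*}
For each edge $\nu\nu'$, list the following $31$ vectors:
\begin{itemize}
\item[(a)] $e_0$, $e_*$, $m_1(e_0,e_*)$ and $m_{\mathrm i}(e_0,e_*)$;
\item[(b)] for each $j\in\{1,2,3\}$ and each $r\in\{r_{\nu,j},r_{\nu',j}\}$, the vectors $r$, $m_{\mathrm i}(e_0,r)$, $m_1(e_*,r)$ and $m_{\mathrm i}(e_*,r)$;
\item[(c)] for each $j\in\{1,2,3\}$, the vector $e_0-2e_{\nu,j}-2e_{\nu',j}$.
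\end{itemize}
Let $H_G$ contain every entry of every list twice, so that $K=62|\mathcal E|$. The vectors in (a) and (b) force each $W(e_{\nu,j})$ to be nearly a projection. Those in (c) test the edge.

\begin{lemma}\label{lem:graph}
There is an absolute constant $C_0$ such that, for every $G$,
\begin{equation}
\eta(H_G)\le\lambda(G)\le C_0\sqrt{\eta(H_G)}.
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:graph}.\end{IEEEproof}

Lemmas~\ref{lem:twin} and \ref{lem:graph} give
\begin{equation}
\varepsilon(H_G)\le\lambda(G)\le18\,C_0\,\varepsilon(H_G)^{1/4}.
\end{equation}
The projection $H_G^\dagger H_G$ has entries in $\mathbb Q(\mathrm i)$ and can be computed exactly from $G$. Setting $\varepsilon_0=(\lambda_0/(18C_0))^4$ and applying Theorem~\ref{thm:color}, we obtain our main result.

\begin{theorem}\label{thm:main}
There are a constant $\varepsilon_0>0$ and an algorithm that maps each Turing machine to a channel in $\mathbb Q(\mathrm i)^{K\times K}$, with $K$ depending on the machine, such that for unit weights
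\begin{align*}
D^\star&=K/2 &&\text{if the machine halts},\\
D^\star&\ge(1+\varepsilon_0)K/2 &&\text{otherwise}.
\end{align*}
Consequently, no algorithm takes a rational complex channel and always returns a rational number in $[D^\star,(1+\varepsilon_0)D^\star)$.
\end{theorem}

\begin{remark}[No Complete Family of Converses]\upshape
Suppose that a procedure lists valid lower bounds on $D^\star$ for any given rational channel. Their supremum cannot always exceed $D^\star/(1+\varepsilon_0)$. Otherwise we could certify non-halting by waiting for a bound above $K/2$. This rules out every formula for $D^\star$ that can be evaluated to arbitrary precision, and every convergent hierarchy of computable lower bounds.
\end{remark}

\section{Comparison with Receive Beamforming}\label{sec:example}

A closed-form example shows how much Theorem~\ref{thm:real} can gain. Take $\F=\R$, $M=2$, $K\ge2$, unit weights, and
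\begin{equation*}
h_k=\sqrt P\,\big(\cos(k\pi/K),\ \sin(k\pi/K)\big)^T .
\end{equation*}
Then $\sum_kh_kh_k^T=(KP/2)I$. Lemma~\ref{lem:split} with $t_k=2/(KP)$ gives a lower bound, and $Q=(q/P)I$ with $\sqrt q=KP/(KP+2)$ meets it. Hence
\begin{equation}
D^\star=\frac{2K}{KP+2}.
\end{equation}

For any beamformer $w$, some device has $|w^Th_k|\le|w|\sqrt P\sin\frac\pi{2K}$. Keeping only that device in $\Psi$ and minimizing over $|w|$ gives
\begin{equation}
\Psi(ww^T)\ge\Big(1+P\sin^2\frac{\pi}{2K}\Big)^{-1}.
\end{equation}
At $P=K^2$, every beamformer with any power control has MSE above $0.28$, while $D^\star<2/K^2$.

\section{Concluding Remarks}\label{sec:con}

We studied the minimum MSE of multi-antenna AirComp over all block codes. The multipliers of power control yield a converse that is tight for all real channels. It is also tight for complex channels with at most two antennas or at most eight devices. For general complex channels, codes near this converse must contain orthogonal designs, and these designs are expressive enough to make the limit uncomputable. Two directions remain open.
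\begin{itemize}
\item The constant $\varepsilon_0$ is not explicit, and our hard channels have unboundedly many antennas. We do not know whether some larger constant factor can be achieved by an algorithm, or what happens for a fixed $M\ge3$.
\item Our proofs use independent sources and equal source and channel bandwidths. Removing either assumption appears to need a different converse.
\end{itemize}

\appendix

\subsection{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

A minimizer exists because $\Psi$ is continuous and $\Psi(Q)\ge\tr Q$. Suppose that $q_k=0$, and add $\sigma I$ to $Q^*$ for small $\sigma>0$. Since $h_k\ne0$, the $k$th term falls by order $\sqrt\sigma$. The other device terms do not rise, and the trace rises by $M\sigma$. This contradicts optimality, so $q_k>0$.

Thus $\Psi$ is differentiable at $Q^*$, with gradient $\Lambda=I-\sum_kt_kh_kh_k^H$. Adding small multiples of $ww^H$ shows that $\Lambda\succeq0$, which is \eqref{eq:split}. Scaling $Q^*$ shows that $\tr(\Lambda Q^*)=0$, that is, $\tr Q^*=\sum_kt_kq_k$. Therefore
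\begin{align*}
\Dsdr&=\sum_k\big(t_kq_k+(a_k-\sqrt{q_k})_+^2\big)\\
&=\sum_ka_k(a_k-\sqrt{q_k})_+=\sum_k\frac{a_k^2t_k}{1+t_k}.
\end{align*}

\subsection{Proof of Lemma~\ref{lem:split}}\label{app:split}

By \eqref{eq:split}, we may realize the noise as $Z=\sum_kh_ku_k^T+Z_0$ with independent Gaussian terms. Here $u_k$ is white with variance $t_k$, and the columns of $Z_0$ are independent with covariance $I-\sum_kt_kh_kh_k^H$.

Give the FC $Z_0$ and all the vectors $x_k+u_k$. These determine $Y$. The pairs $(s_k,x_k+u_k)$ are independent of each other and of $Z_0$. So the best estimate of $f$ is $\sum_ka_k\E[s_k\mid x_k+u_k]$, and its $K$ error terms are independent with zero mean. Applying \eqref{eq:p2p} to each term proves the bound. Lemma~\ref{lem:dual} then gives $D^\star\ge\Dsdr$.

\subsection{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}

We may take the decoder to be $\phi=\E[f\mid\Pi v]$. This can only lower $\delta$, and it does not change $A_k$. Put $F=\sum_kF_k=\E[f\mid v]$. Orthogonality gives
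\begin{equation}\label{eq:budget}
\delta=\sum_k\delta_k+\|F-\phi\|^2,
\end{equation}
where $\delta_k=\|s_k-F_k\|^2-\frac12=\frac12-\|F_k\|^2$. By \eqref{eq:p2p}, $\delta_k\ge0$.

\emph{Step 1: $2A_k$ is a contraction.} Put $\Phi=\E[F_kF_k^T]$. Since $F_k$ is a conditional mean, also $\Phi=\E[F_ks_k^T]$. The vector $F_k-\Phi s_k-A_kz_k$ therefore has second-moment matrix $\Phi-\Phi^2-A_kA_k^T$. This matrix is positive semidefinite, so
\begin{equation*}
A_kA_k^T\preceq\Phi-\Phi^2\preceq I/4 .
\end{equation*}
The singular values $\sigma$ of $2A_k$ thus lie in $[0,1]$, where $(1-\sigma)^2\le1-\sigma^2$. The polar decomposition gives
\begin{equation}\label{eq:polar}
d(2A_k)^2\le1-4\|A_k\|^2 .
\end{equation}

\emph{Step 2: the noise enters almost linearly.} Decompose
\begin{equation*}
F_k=g_k+A_kz_k+R_k,\qquad g_k=\E[F_k\mid s_k].
\end{equation*}
The three terms are orthogonal, with $\E[R_k\mid s_k]=0$ and $\E[R_kz_k^T]=0$. Put $R=\sum_kR_k$, so that $\|R\|^2=\sum_k\|R_k\|^2$. Let $\mathcal G$ be the $\sigma$-field generated by all sources and $\Pi z$. We claim that
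\begin{equation}\label{eq:gap}
\|\E[R\mid\mathcal G]\|^2\le\big(\max_k\Pi_{kk}\big)\|R\|^2 .
\end{equation}

Let $z'=\Pi z+(I-\Pi)\tilde z$, where $\tilde z$ is an independent copy of $z$. Given $\mathcal G$, the vectors $z$ and $z'$ are independent and identically distributed. The left side of \eqref{eq:gap} therefore equals
\begin{equation}\label{eq:double}
\sum_{k,l}\big\langle R_k(s_k,z_k),R_l(s_l,z_l')\big\rangle .
\end{equation}
The cross-covariance of $z_k$ and $z'_l$ is $[\Pi_{kl}]$, which is $|\Pi_{kl}|$ times an orthogonal matrix.

For fixed $s_k$, expand $R_k$ in Hermite polynomials of $z_k$:
\begin{equation*}
R_k=\Delta_k(s_k)z_k+R_k'.
\end{equation*}
Here $\E\Delta_k=0$, and $R_k'$ collects the degrees at least two. We apply Mehler's formula \cite[Ch.~11]{OD} conditionally on the sources. Parts of different degrees are uncorrelated, and parts of degree $j$ have correlation at most $|\Pi_{kl}|^j$ in absolute value.

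The degree-one terms in \eqref{eq:double} equal $\E\,\tau(\Delta_k[\Pi_{kl}]\Delta_l^T)$. They vanish for $k\ne l$, because $\Delta_k$ and $\Delta_l$ are independent with zero mean. For $k=l$ they equal $\Pi_{kk}\|\Delta_kz_k\|^2$. The higher degrees contribute at most
\begin{equation*}
\sum_{k,l}|\Pi_{kl}|^2\|R_k'\|\|R_l'\|\le\sum_k\Pi_{kk}\|R_k'\|^2,
\end{equation*}
because $\sum_l|\Pi_{kl}|^2=\Pi_{kk}$. This proves \eqref{eq:gap}.

Let $\mathbf A=(A_1,\dots,A_K)$, and let $B_k=\sum_lA_l[\Pi_{lk}]$ be the $k$th block of $\mathbf A\Pi$. We have
\begin{equation*}
F-\E[F\mid\mathcal G]=\mathbf A(I-\Pi)z+\big(R-\E[R\mid\mathcal G]\big).
\end{equation*}
The two terms on the right are orthogonal, since $\E[Rz^T]=0$ and $(I-\Pi)z$ is independent of $\mathcal G$. Moreover, $\phi$ is $\mathcal G$-measurable, so $\|F-\phi\|\ge\|F-\E[F\mid\mathcal G]\|$. With \eqref{eq:budget} and \eqref{eq:gap}, this yields
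\begin{equation}\label{eq:key}
\delta\ge\sum_k\|A_k-B_k\|^2+\big(1-\max_k\Pi_{kk}\big)\|R\|^2 .
\end{equation}
Since $\Pi=H^\dagger H$, the combiner $W_m=2\sum_lA_l[(H^\dagger)_{lm}]$ satisfies $W(h_k)=2B_k$. This proves part 1).

\emph{Step 3: the linear response is nearly maximal.} For part 2), we may assume $\delta\le1$, since \eqref{eq:polar} gives $d(2A_k)^2\le1$. Fix $k$, and put $\rho=\Pi_{kk}$ and $u=(\Pi z)_k/\rho$. Then $u$ is white with variance $1/\rho$.

Let $\Pi_k$ be the $k$th block column of $\Pi$. Gaussian regression gives $\E[z\mid u]=\Pi_ku$, and $\Pi z-\Pi_ku$ is independent of $u$. Hence $\Pi v$ equals $\Pi_k(x_k+u)$ plus a vector independent of $(s_k,u)$. It follows that
\begin{equation*}
\psi=\E[\phi\mid s_k,u]
\end{equation*}
is a function of $x_k+u$, and \eqref{eq:p2p} applies to it with $t=1/\rho$.

Now condition the identity $\phi=\sum_lg_l+\mathbf Az+R-(F-\phi)$ on $(s_k,u)$. The terms $g_l$ with $l\ne k$ have zero mean and drop out, and $\mathbf Az$ becomes $B_ku$. Thus $\psi=\psi_0+\omega$, where $\psi_0=g_k+A_ku$. By \eqref{eq:budget} and \eqref{eq:key},
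\begin{equation*}
\|\omega\|\le\frac{\|A_k-B_k\|}{\sqrt\rho}+\|R\|+\|F-\phi\|\le3\sqrt{\delta/\theta}.
\end{equation*}

Put $\alpha=\|A_k\|^2$. Since $\|g_k\|^2+\alpha\le\|F_k\|^2\le\frac12$, we have
\begin{align*}
\|\psi_0\|^2&=\|g_k\|^2+\alpha/\rho\le\tfrac12-\alpha+\alpha/\rho,\\
\langle s_k,\psi_0\rangle&=\langle s_k,F_k\rangle=\|F_k\|^2\ge\tfrac12-\delta .
\end{align*}
With $\kappa^2=\rho/(1+\rho)\le1$, the bound \eqref{eq:p2p} reads $\langle s_k,\psi\rangle\le\kappa\|\psi\|$. Hence $\kappa\|\psi_0\|\ge\frac12-\beta$, where $\beta=\delta+2\|\omega\|\le7\sqrt{\delta/\theta}$. Therefore
\begin{equation*}
\frac14-\beta\le\kappa^2\|\psi_0\|^2\le\frac14-\Big(\frac14-\alpha\Big)\frac{1-\rho}{1+\rho},
\end{equation*}
where the first inequality is trivial if $\beta>\frac12$. So $1-4\alpha\le8\beta/\theta\le56\,\theta^{-3/2}\sqrt\delta$. Together with \eqref{eq:polar}, this proves part 2).

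\subsection{Proof of Lemma~\ref{lem:twin}}\label{app:twin}

For the first inequality, take any combiner $W$, and let $O_k$ be an orthogonal matrix nearest to $W(h_k)$. Send $x_k=O_k^Ts_k$. Then $v_k$ is white with variance $2$, and $F_k=O_kv_k/2$. The estimate $\frac12\sum_kW(h_k)v_k$ is a function of $Hv$. By orthogonality, its MSE is
\begin{equation*}
\frac K2+\frac12\sum_k\|O_k-W(h_k)\|^2 .
\end{equation*}
Taking the infimum over $W$ gives $\varepsilon(H)\le\eta(H)$.

For the second inequality, take a code with the conditional-mean decoder $\phi$ and MSE $K/2+\delta$. Write $\delta=K\varepsilon'/2$. For a pair $p=\{k,k'\}$ with $h_k=h_{k'}$, let $\mathcal F_p$ be generated by $s_k,s_{k'},z_k,z_{k'}$, and put $\phi_p=\E[\phi\mid\mathcal F_p]$.

The vector $Hv$ depends on this pair only through $v_k+v_{k'}$, and the other devices are independent of the pair. So $\phi_p$ is a function of $v_k+v_{k'}$. It is therefore a decoder for the projection channel of the matrix $(1,1)$, with the same two encoders. Its MSE is $1+\delta_p$, where
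\begin{equation*}
\delta_p=\delta_k+\delta_{k'}+\|\E[F-\phi\mid\mathcal F_p]\|^2 .
\end{equation*}
The $\sigma$-fields $\mathcal F_p$ are independent, and $F-\phi$ has zero mean. Bessel's inequality and \eqref{eq:budget} thus give $\sum_p\delta_p\le\delta$.

Apply part 2) of Lemma~\ref{lem:rigid} to each pair, with $\theta=1/2$. Averaging over the $K/2$ pairs and using the concavity of the square root, we get
\begin{equation*}
\frac1K\sum_kd(2A_k)^2\le160\sqrt{\varepsilon'} .
\end{equation*}
Part 1), applied to the whole channel, gives a combiner with $\frac1K\sum_k\|2A_k-W(h_k)\|^2\le2\varepsilon'$. Hence $\eta(H)\le320\sqrt{\varepsilon'}+4\varepsilon'$. Letting $\varepsilon'$ tend to $\varepsilon(H)\le1$ completes the proof.

\subsection{Proof of Lemma~\ref{lem:skew}}\label{app:skew}

Put $T=(3O+4O'[c])/5$. This matrix has operator norm at most $7/5$, and it lies within $7\xi/5$ of $W(m_c(h,h'))$. So $d(T)\le12\xi/5$, and
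\begin{equation*}
\|T^TT-I\|\le\big(\tfrac75+1\big)d(T)\le\tfrac{144}{25}\,\xi .
\end{equation*}
Since $T^TT-I=\frac{12}{25}\big(B[c]+(B[c])^T\big)$, part 1) follows. For part 2), use $J^T=-J$ to write
\begin{equation*}
BJ+JB=\big(BJ+(BJ)^T\big)+J(B+B^T).
\end{equation*}

\subsection{Proof of Theorem~\ref{thm:small}}\label{app:small}

\emph{Sufficiency.} Let $Q^*=SS^H$ be a solution of (P2) of least rank $r$, where $S$ has $r$ columns. Suppose that $r^2>K$. Then some nonzero Hermitian $r\times r$ matrix $\Delta$ satisfies $h_k^HS\Delta S^Hh_k=0$ for all $k$. The matrices $S(I+\sigma\Delta)S^H$ are feasible for small $|\sigma|$ and have the same $q_k$. Optimality forces $\tr(S\Delta S^H)=0$, so $\Psi$ is constant along this line. Moving $\sigma$ until $I+\sigma\Delta$ first becomes singular lowers the rank, a contradiction. Thus $r\le\min(M,\sqrt K)$.

If $M\le2$ or $K\le8$, we can therefore write $Q^*=w_1w_1^H+w_2w_2^H$, possibly with $w_2=0$. Take $n=2$ and
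\begin{equation*}
W(h)=[w_1^Hh]+L[w_2^Hh],
\end{equation*}
with $L$ as in \eqref{eq:L}. For $\alpha,\beta\in\C$, the matrix $[\alpha]^TL[\beta]=L[\alpha\beta]$ is skew-symmetric. Hence $W(h)^TW(h)=(h^HQ^*h)I$, and Lemmas~\ref{lem:split} and \ref{lem:design} give $D^\star=\Dsdr$.

\emph{Necessity.} It suffices to treat $M=3$ and $K=9$, since we can pad a channel with zero rows and columns. Let $H$ consist of the nine unit vectors
\begin{equation*}
e_1,\ e_2,\ e_3,\quad m_c(e_j,e_l)\quad(j<l,\ c\in\{1,\mathrm i\}).
\end{equation*}
Use the channel $\tilde H=(HH^H)^{-1/2}H$ with unit weights. The choice $Q=HH^H/4$ has trace $9/4$ and gives $\tilde h_k^HQ\tilde h_k=1/4$ for all $k$. So $\Dsdr\le9/2$.

The rows of $\tilde H$ are orthonormal, so the output can be realized as $\tilde H(x+z)$. This channel is thus equivalent to the projection channel of $H$. Every column of $H$ is nonzero and lies in the span of the others, so $0<\Pi_{kk}<1$ for all $k$.

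Suppose that $D^\star=9/2$. By Lemma~\ref{lem:rigid}, there are then combiners for which $\xi=\max_kd(W(h_k))$ is arbitrarily small. Let $O_j$ be an orthogonal matrix nearest to $W(e_j)$, and put $B_{jl}=O_j^TO_l$. Lemma~\ref{lem:skew} gives
\begin{equation*}
\|B_{jl}J+JB_{jl}\|\le24\xi\qquad(j<l).
\end{equation*}
But $B_{13}=B_{12}B_{23}$, so also $\|B_{13}J-JB_{13}\|\le48\xi$. Adding the two bounds on $B_{13}$ gives $2=\|2B_{13}J\|\le72\xi$, a contradiction. Hence $D^\star>9/2\ge\Dsdr$.

\subsection{Proof of Lemma~\ref{lem:graph}}\label{app:graph}

\emph{From a coloring to a combiner.} Take a quantum 3-coloring. Viewing $\C^b$ as $\R^{2b}$ makes its projections real symmetric and preserves the normalized traces $\tau(P_{\nu,j}P_{\nu',j})$. Work on $\R^{2b}\otimes_\R\C^2$, with $J$ acting on the second factor. Define
\begin{equation*}
W(e_0)=I,\quad W(e_*)=V=I\otimes L,\quad W(e_{\nu,j})=P_{\nu,j}\otimes I
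\end{equation*}
for $j=1,2$. The last formula then also holds for $j=3$.

Each $U=W(r_{\nu,j})$ is symmetric and orthogonal, and it commutes with $J$ and $V$. So $V$, $VJ$, $UJ$, $V^TU$ and $V^TUJ$ are all skew-symmetric. By the formula for $T^TT$ in Appendix~\ref{app:skew}, $W(h)$ is orthogonal for every $h$ in (a) and (b).

A vector in (c) is mapped to $I-2P-2P'$, where $P=W(e_{\nu,j})$ and $P'=W(e_{\nu',j})$. This differs from the orthogonal matrix $(I-2P)(I-2P')$ by $4PP'$, whose squared norm is $16\tau(PP')$. Averaging gives $\eta(H_G)\le\frac{16}{31}\lambda(G)$.

\emph{From a combiner to a coloring.} Fix a combiner $W$. Multiplying it on the left by an orthogonal matrix, we may assume that $I$ is an orthogonal matrix nearest to $W(e_0)$.

Fix a non-isolated vertex $\nu$. Let $\xi_\nu$ be the largest value of $d(W(h))$ over the vectors in (a) and the vectors in (b) that belong to $\nu$. Write $A\approx B$ if $\|A-B\|$ is at most an absolute constant times $\xi_\nu$. This relation survives multiplication by matrices of bounded operator norm.

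Let $V$ and $U$ be orthogonal matrices nearest to $W(e_*)$ and $W(r_{\nu,j})$. By part 2) of Lemma~\ref{lem:skew}, both $V$ and $V^TU$ anticommute with $J$ up to $\approx$. Their product $U$ therefore satisfies $UJ\approx JU$. Part 1), applied to $m_{\mathrm i}(e_0,r_{\nu,j})$, gives $UJ\approx JU^T$. Hence $U\approx U^T$.

The symmetric contraction $S=(U+U^T)/2$ thus satisfies $S\approx U$ and $S^2\approx I$. Since $1-|t|\le1-t^2$ on $[-1,1]$, we get ${\rm sign}(S)\approx S$, where ${\rm sign}(0)=1$. So $E_j=(I-{\rm sign}(S))/2$ is an orthogonal projection with
\begin{equation*}
E_j\approx\tfrac12\big(W(e_0)-W(r_{\nu,j})\big)=W(e_{\nu,j}).
\end{equation*}
Summing over $j$ gives $E_1+E_2+E_3\approx I$.

We now make this sum exact. Since $E_1+E_2\approx I-E_3$, which is a projection,
\begin{equation*}
X=(E_1+E_2)^2-(E_1+E_2)=E_1E_2+E_2E_1\approx0 .
\end{equation*}
Therefore $E_1E_2=E_1X-\frac12E_1XE_1\approx0$. It follows that $T=(I-E_1)E_2(I-E_1)$ satisfies $T\approx E_2$ and $T^2\approx T$.

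Let $P_{\nu,1}=E_1$, and let $P_{\nu,2}$ be the spectral projection of $T$ for $(\frac12,1]$. The range of $P_{\nu,2}$ is orthogonal to that of $E_1$. Also $P_{\nu,2}\approx T$, because rounding $t\in[0,1]$ to the nearest integer changes it by at most $2t(1-t)$. With $P_{\nu,3}=I-P_{\nu,1}-P_{\nu,2}$, we obtain three projections that sum to $I$ and satisfy
\begin{equation*}
P_{\nu,j}\approx W(e_{\nu,j}).
\end{equation*}
They depend only on $W$ and $\nu$. Color the isolated vertices arbitrarily.

For an edge $\ell=\nu\nu'$, let $\xi_\ell$ be the largest value of $d(W(h))$ over its $31$ vectors. Then $\xi_\nu,\xi_{\nu'}\le\xi_\ell$. The vectors in (c) give
\begin{equation*}
1+8\tau(P_{\nu,j}P_{\nu',j})=\|I-2P_{\nu,j}-2P_{\nu',j}\|^2\le(1+C_1\xi_\ell)^2
\end{equation*}
for an absolute constant $C_1$. Since also $\tau(P_{\nu,j}P_{\nu',j})\le1$, we conclude that $\sum_j\tau(P_{\nu,j}P_{\nu',j})\le C_2\xi_\ell$ for an absolute constant $C_2$. Averaging over the edges and using the Cauchy--Schwarz inequality,
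\begin{equation*}
\lambda(G)\le\frac{C_2}{|\mathcal E|}\sum_\ell\xi_\ell\le C_2\Big(\frac{31}{K}\sum_kd\big(W(h_k)\big)^2\Big)^{1/2}.
\end{equation*}
Taking the infimum over $W$ proves the lemma with $C_0=\sqrt{31}\,C_2$.

\begin{thebibliography}{99}
\bibitem{NG} B. Nazer and M. Gastpar, ``Computation over multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{Gastpar} M. Gastpar, ``Uncoded transmission is exactly optimal for a simple Gaussian `sensor' network,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{SV} R. Soundararajan and S. Vishwanath, ``Communicating linear functions of correlated Gaussian sources over a MAC,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{Tian} C. Tian, J. Chen, S. N. Diggavi, and S. Shamai, ``Matched multiuser Gaussian source channel communications via uncoded schemes,'' arXiv:1502.05428.
\bibitem{DSJ} Y. Dong, H. Sun, and S. A. Jafar, ``Degrees of freedom of over-the-air computation over a MIMO Gaussian network with two transmitters and two receivers,'' arXiv:2606.06770.
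\bibitem{Cao} X. Cao, G. Zhu, J. Xu, and K. Huang, ``Optimized power control for over-the-air computation in fading channels,'' arXiv:1906.06858.
\bibitem{Liu} W. Liu, X. Zang, Y. Li, and B. Vucetic, ``Over-the-air computation systems: Optimization, analysis and scaling laws,'' arXiv:1909.00329.
\bibitem{CQW} L. Chen, X. Qin, and G. Wei, ``A uniform-forcing transceiver design for over-the-air function computation,'' \emph{IEEE Wireless Commun. Lett.}, vol. 7, 2018.
\bibitem{SDL} N. D. Sidiropoulos, T. N. Davidson, and Z.-Q. Luo, ``Transmit beamforming for physical-layer multicasting,'' \emph{IEEE Trans. Signal Process.}, vol. 54, 2006.
\bibitem{Fang} W. Fang, Y. Zou, H. Zhu, Y. Shi, and Y. Zhou, ``Optimal receive beamforming for over-the-air computation,'' arXiv:2105.05024.
\bibitem{ZQ} H. Zhu and H. Qian, ``Optimal structure of receive beamforming for over-the-air computation,'' arXiv:2404.14036.
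\bibitem{Joung} J. Joung and J. Fan, ``Over-the-air computation strategy using space-time line code for data collection by multiple unmanned aerial vehicles,'' \emph{IEEE Access}, vol. 9, 2021.
\bibitem{CM} Z. Chen and Y. Malitsky, ``Over-the-air computation with multiple receivers: A space-time approach,'' arXiv:2208.11751.
\bibitem{Korner} J. K\"orner, ``The concept of single-letterization in information theory,'' in \emph{Open Problems in Communication and Computation}. Springer, 1987.
\bibitem{EPG} D. Elkouss and D. P\'erez-Garc\'ia, ``Memory effects can make the transmission capability of a communication channel uncomputable,'' arXiv:1601.06101.
\bibitem{Li} C. T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' arXiv:2205.11461.
\bibitem{LALS} F. Leditzky, M. A. Alhejji, J. Levin, and G. Smith, ``Playing games with multiple access channels,'' arXiv:1909.02479.
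\bibitem{BMZ} A. Bhattacharyya, A. Mehta, and Y. Zhao, ``On the undecidability of quantum channel capacities,'' arXiv:2601.22471.
\bibitem{Alamouti} S. M. Alamouti, ``A simple transmit diversity technique for wireless communications,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 16, 1998.
\bibitem{TJC} V. Tarokh, H. Jafarkhani, and A. R. Calderbank, ``Space-time block codes from orthogonal designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.
\bibitem{WMS} S. X. Wu, W.-K. Ma, and A. M.-C. So, ``Physical-layer multicasting by stochastic transmit beamforming and Alamouti space-time coding,'' \emph{IEEE Trans. Signal Process.}, vol. 61, 2013.
\bibitem{Law} K. L. Law, X. Wen, M. T. Vu, and M. Pesavento, ``General rank multiuser downlink beamforming with shaping constraints using real-valued OSTBC,'' \emph{IEEE Trans. Signal Process.}, vol. 63, 2015.
\bibitem{HP} Y. Huang and D. P. Palomar, ``Rank-constrained separable semidefinite programming with applications to optimal beamforming,'' \emph{IEEE Trans. Signal Process.}, vol. 58, 2010.
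\bibitem{LX} X.-B. Liang and X.-G. Xia, ``On the nonexistence of rate-one generalized complex orthogonal designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{DJ} K. Dykema and K. Juschenko, ``Matrices of unitary moments,'' \emph{Math. Scand.}, vol. 109, 2011.
\bibitem{MR} M. Musat and M. R{\o}rdam, ``Non-closure of quantum correlation matrices and factorizable channels that require infinite dimensional ancilla,'' \emph{Commun. Math. Phys.}, vol. 375, 2020.
\bibitem{CuM} E. Culf and K. Mastel, ``RE-completeness of entangled constraint satisfaction problems,'' arXiv:2410.21223.
\bibitem{Harris} S. J. Harris, ``Approximate quantum 3-colorings of graphs and the quantum Max 3-Cut problem,'' arXiv:2412.19405.
\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen, ``${\rm MIP}^*={\rm RE}$,'' arXiv:2001.04383.
\bibitem{Dong} Y. Dong, H. Fu, A. Natarajan, M. Qin, H. Xu, and P. Yao, ``The computational advantage of ${\rm MIP}^*$ vanishes in the presence of noise,'' arXiv:2312.04360.
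\bibitem{Goblick} T. J. Goblick, ``Theoretical limitations on the transmission of data from analog sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 11, 1965.
\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge Univ. Press, 2014.
\end{thebibliography}

\end{document}
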